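\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktoc=page]{hyperref}

\newcommand{\llangle}{\langle\!\langle}
\newcommand{\rrangle}{\rangle\!\rangle}
\newcommand{\LL}{\Big\langle\!\!\Big\langle}
\newcommand{\RR}{\Big\rangle\!\!\Big\rangle}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\CP}{\bP^1}
\newcommand{\RP}{\bR\bP^1}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ep}{\epsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\ii}{\mathrm{i}}
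\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\SYZ}{\mathrm{SYZ}}
\newcommand{\OGW}{\mathrm{OGW}}
\newcommand{\op}{\CP,\RP,T}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Open mirror symmetry via cut-and-join]{All genus open mirror symmetry
for the projective line via cut-and-join}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yu and Zong showed that topological recursion computes the equivariant open
Gromov-Witten invariants of $(\CP,\RP)$ in every genus. We give a short proof,
descendants included, based on a cut-and-join equation for these invariants.
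The proof needs neither Givental's formula, nor the graph expansion of the
recursion, nor any $R$-matrix.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Historical background and motivation}

\subsubsection{Mirror symmetry for the projective line via graph sums}
Norbury and Scott \cite{NS} conjectured that the Chekhov-Eynard-Orantin
recursion \cite{EO} computes the stationary Gromov-Witten invariants of $\CP$.
This was proved by Dunin-Barkowski, Orantin, Shadrin and Spitz \cite{DOSS}, and
made equivariant by Fang, Liu and Zong \cite{FLZ}. Yu and Zong \cite{YZ} then
proved a mirror theorem for the open invariants of $(\CP,\RP)$, which are
defined by the fixed-point formula of Buryak, Netser Zernik, Pandharipande and
Tessler \cite{BNPT}.

The proof in \cite{YZ} rests on three results. Givental's formula \cite{G01}
expands the A-model over stable graphs, the theorem of \cite{DOSS} does the
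same for the B-model, and the $R$-matrices in the two expansions agree by
\cite{FLZ}. Yu and Zong complete the comparison by matching the leaves. The
recent extension to footballs \cite{LYZ} also goes through graph sums, and we
know of no proof by another method.

\subsubsection{Topological recursion for Hurwitz numbers}
For simple Hurwitz numbers there is a more direct route to the recursion, found
by Eynard, Mulase and Safnuk \cite{EMS} and streamlined in \cite{DKOSS,DLPS}.
One shows that the generating functions are rational on the spectral curve, and
symmetrizes the cut-and-join equation at a ramification point. The outcome is
the quadratic loop equation, from which the recursion follows by Cauchy's
formula \cite{BEO,BS}.

\subsubsection{A cut-and-join equation for the open invariants}
We show that this route is available for $(\CP,\RP)$. As in the work of
Okounkov and Pandharipande \cite{OP}, localization glues two copies of the
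Hurwitz series, one for each fixed point. Gluing adds a third-order term to
each of the two cut-and-join operators, and these two terms cancel. So the open
invariants satisfy a cut-and-join equation of their own, in which a winding
number may be cut into parts of either sign (Proposition~\ref{prop:CJ}). To our
knowledge this equation is new. The way we pass from it to the recursion is
that of the papers just cited.

Apart from virtual localization \cite{GP} and classical Bessel integrals, we
quote three results:
\begin{enumerate}
\item the formula for the $J$-function of $\CP$ (Theorem~\ref{thm:J});
\item the comparison of descendants with ancestors (Theorem~\ref{thm:KM});
\item the ELSV formula, with the cut-and-join equation for Hurwitz numbers
(Theorem~\ref{thm:ELSV}).
\end{enumerate}
The first two also enter the earlier proof, the second as a step in Givental's
descendant formula. The third takes the place of both graph expansions and of
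the comparison of $R$-matrices. None of the three mentions a spectral curve. We
use nothing about the recursion beyond its definition; in particular we do not
assume that it computes Hurwitz numbers. The closed mirror theorem of
\cite{FLZ} is reproved along the way, as Theorem~\ref{thm:forms}.

\subsection{Statement of the main result}
Let $T=S^1$ rotate $\CP$, preserving the equator $\RP$. We write
$H_T^*(\CP)=\bC[H,\sv]/(H^2-\sv^2/4)$, $\bt=t^0+t^1H$ and $q=e^{t^1}$, and set
the Novikov variable to $1$. The parameters $t^0,t^1$ are real and $\sv>0$. The
mirror curve is
\begin{equation}\label{eq:curve}
x=t^0+\frac{\sv}{2}\log q+Y+\frac qY-\sv y,\qquad Y=e^y,\qquad X=e^{-x/\sv}.
\end{equation}
The A-model potentials $F_{g,n}$ and $\llangle\cdots\rrangle^{\op}_{g,m,n}$
count curves of genus $g$ with $n$ boundary circles, the latter with $m$
descendant insertions (Section~\ref{sec:open}). The B-model potentials
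$W_{g,n}$ and $W_{g,m,n}$ are contour integrals of the forms produced by the
recursion (Section~\ref{sec:B}). We prove the three main theorems of \cite{YZ}.

\begin{theorem}\label{thm:a}
For all $g\geq0$ and $n>0$,
\[
F_{g,n}(\bt;X_1,\dots,X_n)=W_{g,n}(t^0,q;X_1,\dots,X_n).
\]
\end{theorem}

\begin{theorem}\label{thm:b}
For all $g,m,n\geq0$ with $m+n>0$ and all $\cE_1,\dots,\cE_m\in K_T(\CP)$,
\[
W_{g,m,n}(\cE_1,\dots,\cE_m;X_1,\dots,X_n)
=\LL\frac{\kappa_{z_1}(\cE_1)}{z_1-\psi},\dots,
\frac{\kappa_{z_m}(\cE_m)}{z_m-\psi}\RR^{\op}_{g,m,n}.
\]
\end{theorem}

The third theorem concerns the invariants attached in \cite{BNPT} to coherent
boundary conditions. Its notation is recalled in Section~\ref{sec:coherent}.

\begin{theorem}\label{thm:c}
For every pure connected moduli specification $S$ of genus $g$ with $m$ labels
and $n$ boundaries, $m+n>0$,
\[
\OGW_{g,m,n}\Big(\Ga_S,\frac{\kappa_{z_i}(\cE_i)}{z_i-\psi_i},\bt\Big)
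=G_{g,m,n}(\Ga_S,\bt).
\]
\end{theorem}

The recursion defines no B-model potential for $m=n=0$. Two conventions of
\cite{YZ} have to be made precise: the contour for the annulus
(Remark~\ref{rmk:contour}) and a branch of $\log(-z)$
(Section~\ref{sec:SYZ}).

\subsection{Overview of the paper}
Section~\ref{sec:closed} recalls what we need from the closed theory. In
Section~\ref{sec:open} we derive the cut-and-join equation.
Section~\ref{sec:B} sets up the B-model and computes its basic integrals.
Theorems~\ref{thm:a} and~\ref{thm:b} are proved in Section~\ref{sec:MS}, and
Theorem~\ref{thm:c} in Section~\ref{sec:coherent}. The proof of
Theorem~\ref{thm:a} does not use Section~\ref{sec:SYZ} or the appendix.

\section{Equivariant closed Gromov-Witten theory of $\CP$}\label{sec:closed}

\subsection{Descendants and the $J$-function}
Let $p_-=p_1$ and $p_+=p_2$ be the fixed points. The tangent weight at $p_\pm$
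is $\pm\sv$, and $H|_{p_\pm}=\pm\sv/2$. The class $\phi_\pm=\frac12\pm H/\sv$
restricts to $1$ at $p_\pm$ and to $0$ at $p_\mp$. The bases $(1,H)$ and
$(H,1)$ are dual under the Poincar\'e pairing. Put
\[
\LL\frac{\gamma_1}{z_1-\psi},\dots,\frac{\gamma_n}{z_n-\psi}\RR_g
=\sum_{d,l\geq0}\frac1{l!}\int_{[\Mbar_{g,n+l}(\CP,d)]^{\vir}}
\prod_{i=1}^n\frac{\ev_i^*\gamma_i}{z_i-\psi_i}\prod_{j=1}^l\ev_{n+j}^*\bt .
\]
As usual, the terms with $g=d=0$ and $(n,l)=(1,0),(1,1),(2,0)$ mean
$z_1\int\gamma_1$, $\int\gamma_1\bt$ and $(z_1+z_2)^{-1}\int\gamma_1\gamma_2$.
By localization every term is a rational function of the $z_i$, so it can be
evaluated at numbers. By the string equation, an extra insertion of $1$
multiplies the correlator by $\sum z_i^{-1}$.

\begin{theorem}[Givental \cite{G96}]\label{thm:J}
The function $J(z,\gamma):=z^{-1}\llangle\frac{\gamma}{z-\psi}\rrangle_0$ is
given by
\[
J(z,\gamma)=e^{t^0/z}\sum_{\ep=\pm}\frac{\gamma|_{p_\ep}}{\ep\sv}\,
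q^{\ep\sv/2z}\sum_{d\geq0}\frac{q^d}{d!\,z^d\prod_{j=1}^d(jz+\ep\sv)}.
\]
\end{theorem}

\subsection{The $\cS$-operator and ancestors}
Let $\partial_a=\partial/\partial t^a$. The $\cS$-operator is defined by
$\int H^a\,\cS_z\gamma=\llangle H^a,\frac{\gamma}{z-\psi}\rrangle_0$ for
$a=0,1$, the unstable term being included. Equivalently,
\[
\cS_z\gamma=z\sum_{a=0,1}\partial_aJ(z,\gamma)\,H^{1-a}.
\]
For $2g-2+n>0$, let $\bar\psi_i$ be the pullback of $\psi_i$ from
$\Mbar_{g,n}$.

\begin{theorem}[{Kontsevich-Manin \cite{KM}; see also \cite{G01} and
\cite[Appendix 2]{CG}}]\label{thm:KM}
If $2g-2+n>0$, the correlator above is unchanged when each
$\gamma_i/(z_i-\psi_i)$ is replaced by $\cS_{z_i}\gamma_i/(z_i-\bar\psi_i)$.
\end{theorem}

In an ancestor correlator of degree $d$, the insertions of $\bt$ only
contribute the factor $q^d$. Hence
\begin{equation}\label{eq:KM}
\LL\frac{\gamma_1}{z_1-\psi},\dots,\frac{\gamma_n}{z_n-\psi}\RR_g
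=\sum_{\vec a,\vec k}A_g(\vec a,\vec k)
\prod_{i=1}^nz_i^{-k_i}\partial_{a_i}J(z_i,\gamma_i),
\end{equation}
where $a_i\in\{0,1\}$, $k_i\geq0$, and
\[
A_g(\vec a,\vec k)=\sum_{d\geq0}q^d\int_{[\Mbar_{g,n}(\CP,d)]^{\vir}}
\prod_{i=1}^n\bar\psi_i^{k_i}\ev_i^*H^{1-a_i}.
\]
The sum in \eqref{eq:KM} is finite, since $A_g=0$ when $\sum k_i>3g-3+n$. The
virtual dimension is $2g-2+n+2d$. So $A_g(\vec a,\vec k)$ is a polynomial in
$\sv$ and $q$, homogeneous of degree $\sum(k_i+1-a_i)-(2g-2+n)$ when
$\deg\sv=1$ and $\deg q=2$.

For $(g,n)=(0,3)$ with third insertion $1$, Theorem~\ref{thm:KM} and the
string equation give the familiar identity
\begin{equation}\label{eq:two}
\Big(\frac1{z_1}+\frac1{z_2}\Big)
\LL\frac{\gamma_1}{z_1-\psi},\frac{\gamma_2}{z_2-\psi}\RR_0
=\sum_{a=0,1}\partial_aJ(z_1,\gamma_1)\,\partial_{1-a}J(z_2,\gamma_2).
\end{equation}

\section{Equivariant open Gromov-Witten theory of $(\CP,\RP)$}\label{sec:open}

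\subsection{Open invariants and their generating functions}
We recall the definition from \cite[Section 3]{YZ}. Fix winding numbers
$\vec\mu\in(\bZ\setminus0)^n$. A decorated graph is a connected graph $\Ga$
with $n$ labeled legs and the following data. A vertex $v$ has a genus $g_v$, a
sign $\ep_v$ and a set $S_v$ of interior markings. An edge $e$ has a degree
$d_e>0$ and joins vertices of opposite signs. The $j$-th leg has degree
$|\mu_j|$ and lies on a vertex of sign $\sgn\mu_j$. The genus of $\Ga$ is
$b_1(\Ga)+\sum g_v$, and its degree is $\sum d_e$.

Let $E_v$ be the set of edges at $v$. Let $F_v$ be the set of flags at $v$,
that is, edge ends and legs, and let $\vec d_v=(d_f)_{f\in F_v}$ be their
degrees. Put
\[
\Lambda_g^\vee(z)=\sum_i(-1)^i\lambda_iz^{g-i},\qquad
\rho_\mu=\frac{\sgn\mu}{|\mu|!}\Big(\frac\mu\sv\Big)^{|\mu|-1}.
\]
Thus $\rho_\mu$ is the disk factor of \cite{YZ} divided by the leg weight
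$\sv/\mu$. The open invariant
$\langle\prod_i\gamma_i\psi^{k_i}\rangle_{g,d,\vec\mu}$ is the sum over graphs
of genus $g$ and degree $d$
\begin{equation}\label{eq:def}
\begin{split}
\prod_j\rho_{\mu_j}\sum_\Ga\frac1{|\Aut\Ga|}
&\prod_e\frac{(-1)^{d_e}d_e^{2d_e-1}}{(d_e!)^2\,\sv^{2d_e}}\\
\times&\prod_v(\ep_v\sv)^{|E_v|-1}\int_{\Mbar_{g_v,F_v\cup S_v}}
\frac{\Lambda^\vee_{g_v}(\ep_v\sv)
\prod_{i\in S_v}\gamma_i|_{p_{\ep_v}}\psi_i^{k_i}}
{\prod_{f\in F_v}(\ep_v\sv/d_f-\psi_f)}.
\end{split}
\end{equation}
The unstable integrals are $\int_{\Mbar_{0,1}}\frac1{z-\psi}=z$ and
$\int_{\Mbar_{0,2}}\frac1{(z_1-\psi_1)(z_2-\psi_2)}=\frac1{z_1+z_2}$, the latter
expanded in $1/z_2$ if the second point is an interior marking. Set
\[
\llangle\cdots\rrangle^{\op}_{g,m,n}=\sum_{\vec\mu}\sum_{d,l\geq0}\frac1{l!}
\langle\cdots,\bt^l\rangle_{g,d,\vec\mu}\,X_1^{\mu_1}\cdots X_n^{\mu_n},
\]
where the dots stand for $m$ insertions. The case $m=0$ is $F_{g,n}$.

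If the legs are read as marked points, \eqref{eq:def} is term by term the
localization formula \cite{GP} for a closed invariant, as observed in
\cite{YZ}. Namely, with $\sigma_\mu=\rho_\mu\phi_{\sgn\mu}$,
\begin{equation}\label{eq:openclosed}
[X_1^{\mu_1}\cdots X_n^{\mu_n}]\,\llangle\cdots\rrangle^{\op}_{g,m,n}
=\LL\cdots,\frac{\sigma_{\mu_1}}{\sv/\mu_1-\psi},\dots,
\frac{\sigma_{\mu_n}}{\sv/\mu_n-\psi}\RR_g .
\end{equation}

\subsection{Hurwitz numbers}
For $\vec d\in\bZ_{>0}^k$ let $|\vec d|=\sum d_i$ and
\[
h_g(\vec d)=\prod_{i=1}^k\frac{d_i^{d_i}}{d_i!}
\int_{\Mbar_{g,k}}\frac{\Lambda_g^\vee(1)}{\prod_i(1-d_i\psi_i)}.
\]
By the ELSV formula \cite{ELSV}, $(2g-2+k+|\vec d|)!\,h_g(\vec d)$ is a simple
Hurwitz number. The cut-and-join equation \cite{GJ,GJV}, which records how a
transposition changes the cycles of a permutation, then reads as follows.

\begin{theorem}[\cite{ELSV,GJ,GJV}]\label{thm:ELSV}
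Let $\alpha_k=k\,\partial/\partial\sfp_k$ and
\[
\Phi=\sum_{g\geq0,\,k\geq1}\frac1{k!}\sum_{\vec d\in\bZ_{>0}^k}
\hbar^{2g-2+k}s^{|\vec d|}\,h_g(\vec d)\,\sfp_{d_1}\cdots\sfp_{d_k}.
\]
Then
\[
(\hbar\partial_\hbar+s\partial_s)\,e^\Phi=\frac\hbar2\sum_{a,b>0}
(\sfp_a\sfp_b\alpha_{a+b}+\sfp_{a+b}\alpha_a\alpha_b)\,e^\Phi .
\]
\end{theorem}

\begin{lma}\label{lma:graph}
Let $s=\sqrt q/\sv$. Then
$F_{g,n}=\sv^{2-2g-n}\sum_{\vec\mu}f_g(\vec\mu)\prod_j(e^{t^0/\sv}X_j)^{\mu_j}$,
where
\begin{equation}\label{eq:f}
f_g(\vec\mu)=\sum_\Ga\frac1{|\Aut\Ga|}\prod_e(-d_e)
\prod_v(\ep_vs)^{|\vec d_v|}\,h_{g_v}(\vec d_v)
\end{equation}
is a sum over the decorated graphs of genus $g$ without interior markings.
\end{lma}

\begin{proof}
Consider in \eqref{eq:def} a vertex of sign $\ep$ with $k$ flags. By the string
equation, each insertion of $\bt$ multiplies its integral by
$(t^0+\ep\sv t^1/2)\sum_fd_f/(\ep\sv)$. Summing over these insertions gives each
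flag a factor $e^{\ep d_ft^0/\sv}q^{d_f/2}$. The exponentials at the two ends of
an edge cancel.

Without insertions, the vertex factor is by homogeneity
\[
(\ep\sv)^{2-2g_v-k}\,(\ep\sv)^{|E_v|}\prod_f\frac{d_f}{\ep\sv}
\int_{\Mbar_{g_v,k}}\frac{\Lambda^\vee_{g_v}(1)}{\prod_f(1-d_f\psi_f)}.
\]
Combine the second and third factors with the edge factors and the
$\rho_{\mu_j}$. This leaves $d_f^{d_f}/(d_f!\,(\ep\sv)^{d_f})$ for each flag,
$d_e$ for each edge and $\sgn\mu_j$ for each leg. The sign $\ep^k$ in the first
factor cancels the signs of the legs and gives $-1$ for each edge. Finally,
$\sum_v(2-2g_v-|F_v|)=2-2g-n$.
\end{proof}

\subsection{The cut-and-join equation}
Let $N=\{1,\dots,n\}$. A subset of $N$ used as an index denotes the
corresponding tuple, and terms of genus $-1$ are zero.

\begin{prop}\label{prop:CJ}
For all $g\geq0$ and $n\geq1$,
\begin{multline*}
(2g-2+n+s\partial_s)f_g(\vec\mu)
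=\sum_{\substack{i<j\\ \mu_i\mu_j>0}}|\mu_i+\mu_j|\,
f_g(\mu_i+\mu_j,\mu_{N\setminus\{i,j\}})\\
+\frac12\sum_i\sum_{a+b=\mu_i}ab\,\Big(f_{g-1}(a,b,\mu_{N\setminus i})
+\sum_{\substack{g_1+g_2=g\\ I\sqcup I'=N\setminus i}}
f_{g_1}(a,\mu_I)f_{g_2}(b,\mu_{I'})\Big),
\end{multline*}
where $a$ and $b$ run over nonzero integers of either sign.
\end{prop}

\begin{proof}
Use variables $\sfp_k$ and operators $\alpha_k=k\,\partial/\partial\sfp_k$ for
all $k\neq0$. Let $\Phi_+=\Phi$, and obtain $\Phi_-$ from $\Phi$ by
$s\mapsto-s$, $\sfp_k\mapsto\sfp_{-k}$. By Wick's theorem and \eqref{eq:f},
\[
Z:=e^{\cK}e^{\Phi_++\Phi_-},\qquad
\cK=-\sum_{d>0}d\,\frac{\partial^2}{\partial\sfp_d\,\partial\sfp_{-d}},
\]
has logarithm
$\sum_{g,n\geq0}\sum_{\vec\mu}\hbar^{2g-2+n}f_g(\vec\mu)\,
\sfp_{\mu_1}\cdots\sfp_{\mu_n}/n!$. The coefficient of each power of $s$ is a
polynomial in the $\sfp_k$, so all the operators here are well defined.

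Let $E=\hbar\partial_\hbar+s\partial_s$. Theorem~\ref{thm:ELSV} gives
$Ee^{\Phi_\ep}=\hbar M_\ep e^{\Phi_\ep}$ for $\ep=\pm$, where
\[
M_\ep=\frac12\sum_{\ep a,\ep b>0}
(\ep\,\sfp_a\sfp_b\alpha_{a+b}+\sfp_{a+b}\alpha_a\alpha_b).
\]
Conjugation by $e^\cK$ fixes $E$ and every $\alpha_k$, and sends $\sfp_k$ to
$\sfp_k+\sgn(k)\alpha_{-k}$. Therefore
\[
e^{\cK}M_\ep e^{-\cK}=M_\ep+\sum_{\ep a,\ep b>0}\sfp_a\alpha_{-b}\alpha_{a+b}
+\frac\ep2\sum_{\ep a,\ep b>0}
(\alpha_{-a}\alpha_{-b}\alpha_{a+b}+\alpha_{-a-b}\alpha_a\alpha_b).
\]
The last sum is the same for both signs $\ep$, so the third-order terms cancel
when we add the two operators. The middle sum supplies the splittings
$a=(-b)+(a+b)$ into parts of opposite signs. Thus
\[
EZ=\frac\hbar2\Big(\sum_{ab>0}\sgn(a)\,\sfp_a\sfp_b\alpha_{a+b}
+\sum_{a,\,b,\,a+b\neq0}\sfp_{a+b}\alpha_a\alpha_b\Big)Z.
\]
Divide by $Z$ and compare coefficients.
\end{proof}

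We say that the parameters are \emph{normalized} if $\sv=1$ and $t^0=0$. Assume
this for the rest of the section, and write $F_g(X_N)$ for $F_{g,n}$. Since
$f_g(\vec\mu)=O(s^{\sum|\mu_j|})$, this series lies in the ring
\[
R_n=\bC[X_1^{\pm1},\dots,X_n^{\pm1}][[s]].
\]
Let $D_i=X_i\,\partial/\partial X_i$. We write $F\equiv G$ if
$D_1\cdots D_n(F-G)=0$, that is, if $F-G$ is a sum of series each independent
of some $X_i$. For $k\neq0$ of either sign, the Laurent polynomials
\[
\frac{X_jX_i^k-X_iX_j^k}{X_i-X_j}\qquad\text{and}\qquad
\sgn(k)\sum_{a+b=k,\ ab>0}X_i^aX_j^b
\]
differ only by monomials in one variable. So Proposition~\ref{prop:CJ} becomes
\begin{multline}\label{eq:CJ}
(2g-2+n+s\partial_s)F_g(X_N)\equiv
\sum_{i\neq j}\frac{X_j}{X_i-X_j}D_iF_g(X_{N\setminus j})\\
+\frac12\sum_iDD'\Big(F_{g-1}(X,X',X_{N\setminus i})
+\sum_{\substack{g_1+g_2=g\\ I\sqcup I'=N\setminus i}}
F_{g_1}(X,X_I)F_{g_2}(X',X_{I'})\Big)\Big|_{X=X'=X_i}.
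\end{multline}

\section{Mirror curve and topological recursion}\label{sec:B}

\subsection{Mirror curve}
On the curve \eqref{eq:curve} we have $dx=(Y^2-\sv Y-q)\,dY/Y^2$. This form has
two simple zeros $P_1,P_2$. Near each of them, $Y\mapsto\hat Y$ denotes the
nontrivial involution preserving $x$. Put
$\xi_a=-\partial_ax\big/\frac{\partial x}{\partial y}$, with $\partial_a$ taken
at fixed $y$. Explicitly,
\[
\xi_0=\frac{-Y}{Y^2-\sv Y-q},\qquad
\xi_1=\frac{-(\sv Y/2+q)}{Y^2-\sv Y-q},\qquad\text{and we set}\quad
\xi_{a,k}=\Big(-\frac d{dx}\Big)^k\xi_a .
\]
The vector field $d/dx$ is regular at $Y=0$ and $Y=\infty$. So the $\xi_{a,k}$
are rational functions with poles only at $P_1,P_2$.

We also use the coordinate $w=Y/\sqrt q$, in which
\[
X=e^{-t^0/\sv}\,w\,e^{-u},\qquad u=s(w+w^{-1}).
\]

\subsection{The $\fh$-operator}
For a $1$-form $\theta$ holomorphic near the circle $|w|=1$, define
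\[
\fh(\theta)=\sum_{\mu\neq0}\frac{X^\mu}{2\pi\ii\mu}
\oint_{|w|=1}X(w)^{-\mu}\,\theta .
\]
On forms in several variables, $\fh$ acts in each variable.

For normalized parameters, the substitution $X_i=w_ie^{-u(w_i)}$ identifies
$R_n$ with $\bC[w_1^{\pm1},\dots,w_n^{\pm1}][[s]]$. We regard functions such as
$\xi_0=(1-sw+s/w)^{-1}$ as elements of this ring by Taylor expansion in $s$.
Since $\oint X^k\,dX/X=2\pi\ii\,\delta_{k,0}$,
\begin{equation}\label{eq:h}
\fh(d_1\cdots d_nG)\equiv G\qquad\text{for }G\in R_n .
\end{equation}
The symbol $\partial_s$ always means the derivative at fixed $X_i$. The
corresponding operator at fixed $w_i$ is
\begin{equation}\label{eq:delta}
\delta:=s\partial_s|_w=s\partial_s-\sum_iu(w_i)D_i .
\end{equation}

\begin{lma}\label{lma:circle}
Let $z=\sv/\mu$ and $\gamma=\sigma_\mu$. Let $\cC$ be $(2\pi\ii\mu)^{-1}$ times
any positively oriented circle about $Y=0$ that avoids $P_1,P_2$. Then
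\begin{equation}\label{eq:period}
\int_\cC e^{x/z}\,dy=J(z,\gamma),\qquad
\int_\cC e^{x/z}\,d\xi_{a,k}=z^{-k}\partial_aJ(z,\gamma).
\end{equation}
\end{lma}

\begin{proof}
Here $e^{x/z}=X^{-\mu}$, so the first integral is
\[
\frac{e^{\mu t^0/\sv}}\mu\,[w^\mu]\,e^{\mu s(w+1/w)}
=\frac{e^{\mu t^0/\sv}}\mu\sum_{d\geq0}\frac{(\mu s)^{|\mu|+2d}}{d!\,(|\mu|+d)!}.
\]
This equals $J(z,\gamma)$ by Theorem~\ref{thm:J}. Integrating by parts $k+1$
times,
\[
\int_\cC e^{x/z}d\xi_{a,k}=-z^{-k-1}\int_\cC e^{x/z}\xi_a\,dx
=z^{-k-1}\int_\cC e^{x/z}\,\partial_ax\,dy
=z^{-k}\partial_a\int_\cC e^{x/z}dy.\qedhere
\]
\end{proof}

\subsection{Chekhov-Eynard-Orantin topological recursion}
Let $\omega_{0,1}=0$ and $\omega_{0,2}=B=dY_1dY_2/(Y_1-Y_2)^2$. For $n\geq1$ and
$2g-2+n>0$, the recursion is
\begin{gather}
\omega_{g,n}(Y_N)=\sum_{P=P_1,P_2}\Res_{Y\to P}
\frac{\int_Y^{\hat Y}B(Y_n,\cdot)}{2(\log Y-\log\hat Y)\,dx}\,\cR_{g,n},
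\label{eq:TR}\\
\cR_{g,n}=\omega_{g-1,n+1}(Y,\hat Y,Y_{N\setminus n})
+\sum_{\substack{g_1+g_2=g\\ I\sqcup I'=N\setminus n}}
\omega_{g_1,|I|+1}(Y,Y_I)\,\omega_{g_2,|I'|+1}(\hat Y,Y_{I'}).\notag
\end{gather}
In this range $W_{g,n}=\fh(\omega_{g,n})$. The disk potential has no constant
term, and the two unstable potentials are defined by
\[
\frac1\sv X\frac{d}{dX}W_{0,1}=\fh(dy),\qquad
W_{0,2}=\fh(\tilde\omega_{0,2}),\qquad
\tilde\omega_{0,2}=B-\frac{dX_1dX_2}{(X_1-X_2)^2}.
\]

\begin{remark}\label{rmk:contour}
In \cite{YZ} the operator $\fh$ is written as a residue at $Y=0$. For $dy$ and
for the stable $\omega_{g,n}$ this agrees with our definition, because by
Lemma~\ref{lma:circle} and Theorem~\ref{thm:forms} the radius of the circle does
not matter.

For $\tilde\omega_{0,2}$ the residue needs an interpretation. The function $X$
is not injective near its essential singularity, so this form has poles
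arbitrarily close to $Y_1=Y_2=0$. On $|w|=1$, however, $\arg X=\arg w$ and
$dX\neq0$. Hence $X$ is injective near this circle, and $\tilde\omega_{0,2}$ is
holomorphic near our contour. Shrinking the second circle slightly shows that
our integral is the iterated residue at the origin, with each of the two terms
of $\tilde\omega_{0,2}$ taken in its own coordinates, $Y_i$ or $X_i$. In
particular, the coefficients of $W_{0,2}$ are entire in $s$.
\end{remark}

\subsection{Strominger-Yau-Zaslow T-dual}\label{sec:SYZ}
Let $\cE=\cO(l_1p_1+l_2p_2)$. Following \cite{FLZ,YZ}, let $\SYZ(\cE)$ be a path
in the $y$-plane from $-\infty-(2l_1+1)\pi\ii$ to $+\infty+(2l_2-1)\pi\ii$,
indented to avoid the zeros of $dx$, and let
\[
\kappa_z(\cE)=(-z)^{1-2H/z}\,\Ga(1-2H/z)\,e^{-2\pi\ii\,c_1^T(\cE)/z}.
\]
Both are extended linearly to $K_T(\CP)$. We take $z>0$, so that $e^{x/z}$
decays at the ends of the path, and $\sv/z\notin\bZ$, so that $\kappa_z$ is
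finite. No branch of $\log(-z)$ is specified in \cite{YZ}. The one that fits
the above path is $\log z\mp\pi\ii$ at $p_\pm$, and we use it. (Taking
$\log z-\pi\ii$ at both points would replace $\kappa_z(\cE)$ by
$\kappa_z(\cE(-p_1))$.)

\begin{lma}\label{lma:SYZ}
The identities \eqref{eq:period} hold for $\cC=\SYZ(\cE)$ and
$\gamma=\kappa_z(\cE)$.
\end{lma}

\begin{proof}
The first identity, which goes back to \cite{FLZ}, is checked in
Appendix~\ref{sec:Bessel}. The second follows from it as in
Lemma~\ref{lma:circle}.
\end{proof}

For $m+n>0$ and $2g-2+m+n>0$, the descendant potential is
\[
W_{g,m,n}=\int_{\SYZ(\cE_1)}\!\cdots\int_{\SYZ(\cE_m)}
e^{\sum_ix(y_i)/z_i}\,\fh(\omega_{g,m+n}),
\]
where $\fh$ acts on the last $n$ variables. We always put $W_{g,0,n}=W_{g,n}$.
With $C=-\big(d_1\circ\frac1{dx_1}+d_2\circ\frac1{dx_2}\big)B$, the potential
$W_{0,1,1}$ is defined by
\[
\Big(\frac1{z_1}+\frac1\sv X\frac d{dX}\Big)W_{0,1,1}
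=\int_{\SYZ(\cE_1)}e^{x_1/z_1}\,\fh(C).
\]
The two remaining potentials are not defined in \cite{YZ}. In the same pattern
we set $z_1^{-1}W_{0,1,0}=\int e^{x/z_1}dy$ and
$(z_1^{-1}+z_2^{-1})W_{0,2,0}=\iint e^{x_1/z_1+x_2/z_2}\,C$, integrating over
the SYZ paths.

\section{Mirror symmetry}\label{sec:MS}

\subsection{Mirror symmetry of disk invariants}

\begin{prop}\label{prop:disk}
We have $F_{0,1}=W_{0,1}$. For normalized parameters, $DF_{0,1}=u$.
\end{prop}

\begin{proof}
By \eqref{eq:openclosed} and Lemma~\ref{lma:circle},
$\sv^{-1}DF_{0,1}=\sum_\mu J(\sv/\mu,\sigma_\mu)X^\mu=\fh(dy)$. Now
$dy=dX/X+du$, so $\fh(dy)$ is $u$ minus its constant term in $X$. That term
vanishes, since $\oint u\,dX/X=\oint u\,dw/w-\oint u\,du=0$.
\end{proof}

\subsection{Mirror symmetry of annulus invariants}

\begin{prop}\label{prop:annulus}
We have $F_{0,2}=W_{0,2}$. For normalized parameters,
\[
F_{0,2}\equiv L:=\log\frac{w_1-w_2}{X_1-X_2}\in R_2 .
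\]
\end{prop}

\begin{proof}
Both potentials depend only on $s$ and the $e^{t^0/\sv}X_i$, so we may
normalize. Write $u_i=u(w_i)$. By \eqref{eq:CJ}, \eqref{eq:delta} and
Proposition~\ref{prop:disk},
\[
\delta F_{0,2}\equiv\frac{X_2u_1-X_1u_2}{X_1-X_2}
=\frac{X_1u_1-X_2u_2}{X_1-X_2}-u_1-u_2\equiv\delta L .
\]
In the coordinates $w_i$, the operator $\delta$ multiplies the coefficient of
$s^k$ by $k$, and $\equiv$ means equality up to monomials in one variable. Both
$F_{0,2}$ and $L$ vanish at $s=0$, so $F_{0,2}\equiv L$. Since
$d_1d_2L=\tilde\omega_{0,2}$, \eqref{eq:h} gives $F_{0,2}\equiv W_{0,2}$. Neither
side has a monomial with a zero exponent, so they are equal.
\end{proof}

\subsection{Identification of the stable forms}
For $n\geq1$ and $2g-2+n>0$, define the symmetric rational form
\begin{equation}\label{eq:Omega}
\Omega_{g,n}=\sum_{\vec a,\vec k}A_g(\vec a,\vec k)
\prod_{i=1}^nd\xi_{a_i,k_i}(Y_i).
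\end{equation}
By Lemma~\ref{lma:circle}, \eqref{eq:KM} and \eqref{eq:openclosed},
\begin{equation}\label{eq:hOmega}
\fh(\Omega_{g,n})=F_{g,n}.
\end{equation}

\begin{theorem}\label{thm:forms}
For $n\geq1$ and $2g-2+n>0$, we have $\Omega_{g,n}=\omega_{g,n}$.
\end{theorem}

At fixed $w$ and $s$, the form $dx$ scales as $\sv$ and $\xi_{a,k}$ scales as
$\sv^{a-1-k}$. So in the coordinates $w_i$ both sides are $\sv^{2-2g-n}$ times a
form depending only on $s$. We may therefore normalize the parameters, and then
$D=-d/dx$.

Fix $P\in\{P_1,P_2\}$. Call a meromorphic germ $f$ at $P$ \emph{admissible} if
$f(w)+f(\hat w)$ is holomorphic at $P$. This is the linear loop equation of
\cite{BEO,BS}.

\begin{lma}\label{lma:adm}
\begin{enumerate}
\item A germ with at most a simple pole is admissible.
\item A germ $f$ is admissible if and only if $Df$ is.
\item The functions $\xi_{a,k}$ and $s\partial_s\xi_{a,k}$ are admissible.
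\end{enumerate}
\end{lma}

\begin{proof}
The sum $f(w)+f(\hat w)$ is a Laurent series in $x-x(P)$, which has a double zero
at $P$. This gives (1). It also gives (2), because $D$ commutes with the
involution, and a Laurent series has a pole exactly when its derivative has one.
For (3), note that $\xi_{a,k}=D^{k+1}\eta_a$, where $\eta_0=\log w$ and
$\eta_1=\frac12\log w-s/w$ are holomorphic at $P$. As $\partial_s$ commutes with
$D$, we have $s\partial_s\xi_{a,k}=D^{k+1}(\delta\eta_a+uD\eta_a)$. Now apply
(1) and (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
For all $g$ and $n$ put $U_g(w_N)=D_1\cdots D_nF_{g,n}$. By
Propositions~\ref{prop:disk} and~\ref{prop:annulus}, $U_0(w)=u$ and
$U_0(w,w')=\sfb-\sfc$, where
\[
\sfb(w,w')=\frac{Dw\,D'w'}{(w-w')^2}=\frac{B}{dx\,dx'},\qquad
\sfc(w,w')=\frac{XX'}{(X-X')^2}.
\]
In the stable range, \eqref{eq:h} and \eqref{eq:hOmega} give
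\begin{equation}\label{eq:U}
U_g(w_N)=\sum_{\vec a,\vec k}A_g(\vec a,\vec k)\prod_i\xi_{a_i,k_i+1}(w_i)
=\frac{\Omega_{g,n}}{\prod_i(-dx_i)}.
\end{equation}
Fix a stable pair $(g,n)$ and apply $D_1\cdots D_n$ to \eqref{eq:CJ}. We obtain
\begin{equation}\label{eq:CJU}
(2g-2+n+s\partial_s)\,U_g(w_N)=\frac12\sum_iD_iQ_i,
\end{equation}
where
\begin{multline*}
Q_i=U_{g-1}(w_i,w_i,w_{N\setminus i})
+\sum_{\substack{g_1+g_2=g\\ I\sqcup I'=N\setminus i}}
U_{g_1}(w_i,w_I)\,U_{g_2}(w_i,w_{I'})\\
+2\sum_{j\neq i}\sfc(w_i,w_j)\,U_g(w_{N\setminus j}).
\end{multline*}
Every term is the Taylor expansion at $s=0$ of a meromorphic function of
$(s,w_N)\in\bC\times(\bC^*)^n$. So \eqref{eq:CJU} is an identity of meromorphic
functions. We now take any $s>0$ and generic $w_1,\dots,w_{n-1}$, and regard all
terms as germs in $w=w_n$ at $P$.

\smallskip
\emph{Step 1: $Q_n$ is admissible.}
The left side of \eqref{eq:CJU} is admissible by \eqref{eq:U} and
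Lemma~\ref{lma:adm}(3). For $i\neq n$, each term of $Q_i$ has exactly one factor
depending on $w$, and $w$ fills one argument of that factor. The factor is either
a stable $U$, or $U_0(w_i,w)$, or $\sfc(w_i,w)$. The first is admissible by
\eqref{eq:U}, and the other two have at most a simple pole. So $Q_i$ is
admissible, and so is its derivative $D_iQ_i$ with respect to the parameter
$w_i$. It follows that $D_nQ_n$ is admissible, and Lemma~\ref{lma:adm}(2)
applies.

\smallskip
\emph{Step 2: the quadratic loop equation.}
Let $\widetilde U$ be the same as $U$, except that $\widetilde U_0(w,w')=\sfb$.
Consider the symmetric function
\[
\Theta(w,w')=\widetilde U_{g-1}(w,w',w_{N\setminus n})
+\sum_{\substack{g_1+g_2=g\\ I\sqcup I'=N\setminus n}}
\widetilde U_{g_1}(w,w_I)\,\widetilde U_{g_2}(w',w_{I'}).
\]
We claim that
\begin{equation}\label{eq:sym}
Q_n(w)+Q_n(\hat w)+2\Theta(w,\hat w)\quad\text{is holomorphic at }P.
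\end{equation}

Suppose $(g,n)\neq(1,1)$. Then $\Theta$ is a finite sum of products
$f_1(w)f_2(w')$ of admissible germs. Hence
$\Theta(w,w)+\Theta(\hat w,\hat w)+2\Theta(w,\hat w)$ is a sum of the
holomorphic products $(f_1(w)+f_1(\hat w))(f_2(w)+f_2(\hat w))$. Moreover
$\Theta(w,w)=Q_n$, except that for $(g,n)=(0,3)$ they differ by the holomorphic
term $2\sfc(w,w_1)\sfc(w,w_2)$. This proves \eqref{eq:sym}.

For $(g,n)=(1,1)$ the same argument handles the terms containing $U_1$. It
remains to show that $U_0(w,w)+U_0(\hat w,\hat w)+2\sfb(w,\hat w)$ is
holomorphic. The function
\[
\ell(w,w')=\log\frac{(w-w')(w-\hat w')}{X-X'}
\]
is holomorphic near $(P,P)$. The sum $\ell(w,w')+\ell(\hat w,w')$ is invariant
under both involutions, so it is holomorphic in $(x,x')$. Its image under $DD'$,
which is
\[
U_0(w,w')+U_0(\hat w,\hat w')+\sfb(w,\hat w')+\sfb(\hat w,w'),
\]
is therefore holomorphic too. Setting $w'=w$ completes the proof of
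\eqref{eq:sym}.

By Step 1 and \eqref{eq:sym}, $\Theta(w,\hat w)$ is holomorphic at $P$.

\smallskip
\emph{Step 3: the recursion.}
We use induction on $2g-2+n$. Suppress the first $n-1$ variables and their
factors $-dx_i$, so that $\Omega_{g,n}=-U(w)\,dx$. Separating the two terms of
$\Theta$ that contain $U_0(w)=u$, the induction hypothesis gives
\[
\Theta(w,\hat w)=u(w)U(\hat w)+u(\hat w)U(w)+\frac{\cR_{g,n}}{dx^2}.
\]
Here $U(\hat w)=-U(w)$ up to a holomorphic term. Also $u=\log w-\log X$, so
$u(w)-u(\hat w)=\log Y-\log\hat Y$. This difference has a simple zero at $P$, as
does $dx$. Step 2 therefore yields
\begin{equation}\label{eq:polar}
\Omega_{g,n}(Y)=-\frac{\cR_{g,n}}{(\log Y-\log\hat Y)\,dx}
+(\text{a form holomorphic at }P).
\end{equation}
The form $\Omega_{g,n}$ has poles only at $P_1,P_2$, so it is the sum of its
principal parts there. Since $\Omega_{g,n}(Y)+\Omega_{g,n}(\hat Y)$ is
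holomorphic at these points,
\begin{align*}
\Omega_{g,n}(Y_n)&=\sum_P\Res_{Y\to P}\frac{dY_n}{Y_n-Y}\,\Omega_{g,n}(Y)\\
&=\frac12\sum_P\Res_{Y\to P}
\Big(\frac{dY_n}{Y_n-Y}-\frac{dY_n}{Y_n-\hat Y}\Big)\Omega_{g,n}(Y).
\end{align*}
The bracket is $-\int_Y^{\hat Y}B(Y_n,\cdot)$. Substituting \eqref{eq:polar}
gives the right side of \eqref{eq:TR}.
\end{proof}

\subsection{All genus mirror symmetry}

\begin{proof}[Proof of Theorem~\ref{thm:a}]
In the stable range, $W_{g,n}=\fh(\omega_{g,n})=\fh(\Omega_{g,n})=F_{g,n}$ by
Theorem~\ref{thm:forms} and \eqref{eq:hOmega}. The other two cases are
Propositions~\ref{prop:disk} and~\ref{prop:annulus}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:b}]
In the stable range, integrate $\omega_{g,m+n}=\Omega_{g,m+n}$ term by term,
using Lemma~\ref{lma:SYZ} in the first $m$ variables and Lemma~\ref{lma:circle}
in the others. The result is the right side of \eqref{eq:KM}, and
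\eqref{eq:openclosed} gives the claim.

The case $m=0$ is Theorem~\ref{thm:a}, and $(g,m,n)=(0,1,0)$ is
Lemma~\ref{lma:SYZ}. For $(0,1,1)$ and $(0,2,0)$, use
$B=d_1d_2\log(Y_1-Y_2)$ and $-dY/dx=Y\xi_0$ to compute
\[
C=d_1d_2\,\frac{Y_1\xi_0(Y_1)-Y_2\xi_0(Y_2)}{Y_1-Y_2}
=d\xi_0(Y_1)\,d\xi_1(Y_2)+d\xi_1(Y_1)\,d\xi_0(Y_2).
\]
Indeed, both the fraction and $\xi_0(Y_1)\xi_1(Y_2)+\xi_1(Y_1)\xi_0(Y_2)$ equal
$(\sv Y_1Y_2+qY_1+qY_2)/\prod_i(Y_i^2-\sv Y_i-q)$. By \eqref{eq:period}, the
integrals of $C$ are the right side of \eqref{eq:two}. We may divide by
$z_1^{-1}+z_2^{-1}$, which is nonzero also for $z_2=\sv/\mu$ because
$\sv/z_1\notin\bZ$.
\end{proof}

\section{Open Gromov-Witten theory via coherent boundary conditions}
\label{sec:coherent}

Theorem~\ref{thm:c} is a formal consequence of Theorem~\ref{thm:b}. The
deduction is that of \cite[Section 6]{YZ}, and we include it for completeness.

A pure connected moduli specification $S$ consists of a genus, a degree, a set
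of labels and a collection of nonzero winding numbers. Its invariant
\cite{BNPT,YZ} has the form
\[
\OGW(S)=\sum_M\frac{c(M)}{|\Aut M|}\prod_vI_v,\qquad
c(M)=\frac{\mathrm{Vol}_{BC(M)}}{(-\sv)^{|\widetilde E|}}.
\]
Here $M$ runs over graphs describing how pure connected specifications $v$ are
joined along a set $\widetilde E$ of boundary nodes to form $S$, and $I_v$ is the
invariant \eqref{eq:def} of $v$. The signed volume $\mathrm{Vol}_{BC(M)}$
measures the ways to assign lengths to the boundary arcs between the nodes. It
does not depend on the degrees or labels of the pieces $v$.

Let $\Ga_S$ be $S$ with its degree forgotten. The series
$\OGW_{g,m,n}(\Ga_S,\dots,\bt)$ is the sum of $\OGW(S)$ over all degrees and,
with weight $1/l!$, over $l\geq0$ extra labels carrying $\bt$. Let $\Ga$ run
over the graphs obtained from the $M$ by forgetting the degrees and the extra
labels. If the piece $v$ has genus $g_v$, $m_v$ labels and $n_v$ winding numbers
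$\vec\mu_v$, the B-model series is
\[
G_{g,m,n}(\Ga_S,\bt)=\sum_\Ga\frac{c(\Ga)}{|\Aut\Ga|}
\prod_v\,[X^{\vec\mu_v}]\,W_{g_v,m_v,n_v}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:c}]
Fix $\Ga$ with $c(\Ga)\neq0$. The boundaries of $S$ are then made from the arcs
of the pieces. So the total winding numbers agree, and the positive winding
numbers of $S$ add up to at most those of the pieces. Hence every choice of
degrees $d_v\geq0$ gives $S$ a nonnegative degree.

The graphs $M$ over $\Ga$ are thus the orbits of $\Aut\Ga$ on all assignments of
degrees and extra labels to the pieces, and $\Aut M$ is the stabilizer. So the
sum over $M$ with weights $1/|\Aut M|$ equals $1/|\Aut\Ga|$ times the sum over
all assignments. With the weights $1/l!$, the latter sum factors as
$\prod_v[X^{\vec\mu_v}]\llangle\cdots\rrangle^{\op}_{g_v,m_v,n_v}$. Apply
Theorem~\ref{thm:b} to each factor.
\end{proof}

\appendix
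\section{Bessel functions}\label{sec:Bessel}

Let $I_\nu(\zeta)=\sum_{d\geq0}(\zeta/2)^{2d+\nu}/(d!\,\Ga(d+\nu+1))$. For
$\zeta>0$ and $\nu\notin\bZ$ we have \cite[\S6.22]{Watson}
\[
\int_\bR e^{-\zeta\cosh\tau-\nu\tau}d\tau
=\frac{\pi(I_{-\nu}-I_\nu)}{\sin\pi\nu},\qquad
\int_{\infty-\pi\ii}^{\infty+\pi\ii}e^{\zeta\cosh\tau-\nu\tau}d\tau
=2\pi\ii\,I_\nu .
\]
It follows that, for odd integers $a$ and $b$,
\begin{equation}\label{eq:Bessel}
\int_{-\infty+a\pi\ii}^{\infty+b\pi\ii}e^{\zeta\cosh\tau-\nu\tau}d\tau
=\frac{\pi}{\sin\pi\nu}\big(e^{-a\pi\ii\nu}I_{-\nu}-e^{-b\pi\ii\nu}I_\nu\big).
\end{equation}
Indeed, the first formula is the case $a=b$. By the second, raising $b$ by $2$
adds $2\pi\ii\,e^{-(b+1)\pi\ii\nu}I_\nu$ to both sides.

Now take $\nu=\sv/z$, $\zeta=2\sqrt q/z$ and $\tau=y-t^1/2$, so that
$x/z=t^0/z+\zeta\cosh\tau-\nu\tau$. Then $\int_{\SYZ(\cE)}e^{x/z}dy$ is
$e^{t^0/z}$ times \eqref{eq:Bessel} with $a=-2l_1-1$ and $b=2l_2-1$. On the
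other hand, Theorem~\ref{thm:J} reads
\[
J(z,\gamma)=e^{t^0/z}\sum_{\pm}\frac{\gamma|_{p_\pm}}{\pm\sv}\,
z^{\pm\nu}\,\Ga(1\pm\nu)\,I_{\pm\nu}(\zeta),
\]
and
\begin{align*}
\kappa_z(\cE)|_{p_+}&=-z^{1-\nu}\,\Ga(1-\nu)\,e^{-b\pi\ii\nu},\\
\kappa_z(\cE)|_{p_-}&=-z^{1+\nu}\,\Ga(1+\nu)\,e^{-a\pi\ii\nu}.
\end{align*}
Since $\Ga(1+\nu)\Ga(1-\nu)=\pi\nu/\sin\pi\nu$, we conclude that
$\int_{\SYZ(\cE)}e^{x/z}dy=J(z,\kappa_z(\cE))$.

\begin{thebibliography}{99}

\bibitem{BEO} G. Borot, B. Eynard, N. Orantin, ``Abstract loop equations,
topological recursion and new applications,'' Commun. Number Theory Phys.
\textbf{9} (2015), 51--187.

\bibitem{BS} G. Borot, S. Shadrin, ``Blobbed topological recursion: properties
and applications,'' Math. Proc. Cambridge Philos. Soc. \textbf{162} (2017),
39--87.

\bibitem{BNPT} A. Buryak, A. Netser Zernik, R. Pandharipande, R. J. Tessler,
``Open $\mathbb{CP}^1$ descendent theory I: the stationary sector,'' Adv. Math.
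\textbf{401} (2022), 108249.

\bibitem{CG} T. Coates, A. Givental, ``Quantum Riemann-Roch, Lefschetz and
Serre,'' Ann. of Math. \textbf{165} (2007), 15--53.

\bibitem{DKOSS} P. Dunin-Barkowski, M. Kazarian, N. Orantin, S. Shadrin,
L. Spitz, ``Polynomiality of Hurwitz numbers, Bouchard-Mari\~no conjecture, and
a new proof of the ELSV formula,'' Adv. Math. \textbf{279} (2015), 67--103.

\bibitem{DLPS} P. Dunin-Barkowski, D. Lewanski, A. Popolitov, S. Shadrin,
``Polynomiality of orbifold Hurwitz numbers, spectral curve, and a new proof of
the Johnson-Pandharipande-Tseng formula,'' J. Lond. Math. Soc. \textbf{92}
(2015), 547--565.

\bibitem{DOSS} P. Dunin-Barkowski, N. Orantin, S. Shadrin, L. Spitz,
``Identification of the Givental formula with the spectral curve topological
recursion procedure,'' Comm. Math. Phys. \textbf{328} (2014), 669--700.

\bibitem{ELSV} T. Ekedahl, S. Lando, M. Shapiro, A. Vainshtein, ``Hurwitz
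numbers and intersections on moduli spaces of curves,'' Invent. Math.
\textbf{146} (2001), 297--327.

\bibitem{EMS} B. Eynard, M. Mulase, B. Safnuk, ``The Laplace transform of the
cut-and-join equation and the Bouchard-Mari\~no conjecture on Hurwitz
numbers,'' Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 629--670.

\bibitem{EO} B. Eynard, N. Orantin, ``Invariants of algebraic curves and
topological expansion,'' Commun. Number Theory Phys. \textbf{1} (2007),
347--452.

\bibitem{FLZ} B. Fang, C.-C. M. Liu, Z. Zong, ``The Eynard-Orantin recursion
and equivariant mirror symmetry for the projective line,'' Geom. Topol.
\textbf{21} (2017), 2049--2092.

\bibitem{G96} A. Givental, ``Equivariant Gromov-Witten invariants,'' Internat.
Math. Res. Notices (1996), no.~13, 613--663.

\bibitem{G01} A. Givental, ``Gromov-Witten invariants and quantization of
quadratic Hamiltonians,'' Mosc. Math. J. \textbf{1} (2001), 551--568.

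\bibitem{GJ} I. P. Goulden, D. M. Jackson, ``Transitive factorisations into
transpositions and holomorphic mappings on the sphere,'' Proc. Amer. Math. Soc.
\textbf{125} (1997), 51--60.

\bibitem{GJV} I. P. Goulden, D. M. Jackson, A. Vainshtein, ``The number of
ramified coverings of the sphere by the torus and surfaces of higher genera,''
Ann. Comb. \textbf{4} (2000), 27--46.

\bibitem{GP} T. Graber, R. Pandharipande, ``Localization of virtual classes,''
Invent. Math. \textbf{135} (1999), 487--518.

\bibitem{KM} M. Kontsevich, Yu. Manin, ``Relations between the correlators of
the topological sigma-model coupled to gravity,'' Comm. Math. Phys.
\textbf{196} (1998), 385--398.

\bibitem{LYZ} Z. Lan, J. Yu, Z. Zong, ``All genus open mirror symmetry for
footballs,'' arXiv:2608.29067.

\bibitem{NS} P. Norbury, N. Scott, ``Gromov-Witten invariants of $\bP^1$ and
Eynard-Orantin invariants,'' Geom. Topol. \textbf{18} (2014), 1865--1910.

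\bibitem{OP} A. Okounkov, R. Pandharipande, ``The equivariant Gromov-Witten
theory of $\bP^1$,'' Ann. of Math. \textbf{163} (2006), 561--605.

\bibitem{Watson} G. N. Watson, \emph{A Treatise on the Theory of Bessel
Functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem{YZ} J. Yu, Z. Zong, ``All genus open mirror symmetry for the
projective line,'' arXiv:2507.15187.

\end{thebibliography}

\end{document}
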